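\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\hM}{h_{\mathrm{M}}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{The Lyapunov spectrum of the random copolymer\\ and the Monthus curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $k$ mutually avoiding directed copolymers near a selective interface, all carrying the same random sequence of monomers. The free energy $\gamma_k$ gained by adding the $k$-th chain is the $k$-th Lyapunov exponent of the transfer matrix of the standard copolymer, and $\gamma_1$ is its quenched free energy. We show that the localized phase contains infinitely many critical curves, and that these accumulate exactly on the curve predicted by Monthus, which is known not to be critical for a single chain. For binary monomers and every coupling $\beta>0$, infinitely many exponents are positive if and only if the bias is at most $\frac{3}{4\beta}\log\cosh\frac{4\beta}{3}$. Below this curve the spectrum decays doubly exponentially, and we compute the rate:
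$k^{-1}\log\log(1/\gamma_k)\to\log\frac{2+\kappa}{2-3\kappa}$,
where $\kappa\in(0,\frac23)$ is the Cram\'er exponent of the monomer energies. The proofs combine rare stretches and fractional moments with monotonicity properties of non-intersecting paths.
\end{abstract}

\section{Introduction and main results}

The quenched large deviation principle for words, due to Birkner, Greven and den Hollander~\cite{BGdH} in discrete time and to Birkner and den Hollander~\cite{BdH} in continuous time, puts a price on rare stretches of a random environment. A renewal process with tail exponent $\alpha$ pays $\alpha H$ to reach a stretch of relative entropy $H$. The application behind \cite{BdH} is the copolymer near a selective interface, where $\alpha=\frac32$. Balancing the price of a stretch against the energy it offers gives an explicit curve, with slope $\frac23$ at weak coupling. Monthus~\cite{Mo} predicted that this is the critical curve, and Bodineau and Giacomin~\cite{BG} proved that it is a lower bound. Bolthausen, den Hollander and Opoku~\cite{BdHO} then used the large deviation principle to show that the bound is strict. No formula for the critical curve is known.

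We show here that the Monthus curve is nevertheless an exact phase boundary of the model, at every coupling. It is the place where the number of positive Lyapunov exponents, or equivalently the number of chains that the interface can bind, becomes infinite. We also determine how these exponents decay in the region below the curve.

Section~\ref{s:model} defines the model, Section~\ref{s:thms} states the two theorems, and Section~\ref{s:disc} comments on them. Section~\ref{s:red} collects the tools and reduces the theorems to four propositions, which are proved in Sections~\ref{s:upper}--\ref{s:crit}. Appendix~\ref{s:app} contains the estimates on non-intersecting walks without disorder.

\subsection{A stack of copolymers}\label{s:model}

Let $(\omega_u)_{u\in\Z}$ be i.i.d.\ and bounded, with mean $0$, variance $1$ and law $\Pr$. For $\beta>0$ and $h\ge0$, put
\[
\eta_u=-2\beta(\omega_u+h),\qquad X(s,t)=\sum_{s<u\le t}\eta_u .
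\]
A \emph{path} on $[s,t]$ is a sequence $\phi=(\phi_u)_{u=s}^t$ with steps $\pm1$ and $\phi_u\equiv u\pmod 2$. Its weight is
\[
w(\phi)=\prod_{s<u\le t}\tfrac12\,e^{\eta_u\Delta_u(\phi)},\qquad \Delta_u(\phi)=1\{\phi_{u-1}+\phi_u<0\}.
\]
This is the copolymer of \cite{GHLO,BodH}. A \emph{$k$-stack} is a family $S=(S^1,\dots,S^k)$ of paths, called chains, with $S^1<\dots<S^k$ at all times. Its weight is $w(S)=\prod_iw(S^i)$. Let $\e_k=(0,2,\dots,2k-2)$. For even $s\le t$, define
\[
Z_k(s,t)=\sum_{S\colon S_s=S_t=\e_k}w(S),\qquad R_k(s,t)=\frac{Z_k(s,t)}{Z_{k-1}(s,t)},\qquad Z_0=1,
\]
and let $P_k^{s,t}$ be the corresponding Gibbs measure. Since $Z_k$ is supermultiplicative, the limits
\[
F_k=\lim_{n\to\infty}\frac1n\log Z_k(0,n),\qquad \gamma_k(\beta,h)=F_k-F_{k-1}
\]
exist along even $n$, a.s.\ and in $L^1$. They are non-random and continuous in $h$.

The $\gamma_k$ are also characteristics of a single copolymer. Fix $m\ge k$ and form the $m\times m$ matrix of one-chain partition sums on $[0,n]$ between the sites of $\e_m$. By the Lindstr\"om--Gessel--Viennot lemma~\cite{GV}, its $k\times k$ minors are partition sums of $k$-stacks. One of them is $Z_k(0,n)$, and all are at most a constant times $Z_k(-2m,n+2m)$. Hence $\gamma_k$ is the growth rate of the $k$-th singular value, that is, the $k$-th \emph{Lyapunov exponent}.

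By Lemma~\ref{l:surg} below, $\gamma_k$ is non-negative and non-increasing in both $k$ and $h$. So there are critical curves
\[
h_k(\beta)=\inf\{h\ge0\colon\gamma_k(\beta,h)=0\},\qquad h_1\ge h_2\ge\cdots,
\]
of which $h_1$ is the usual quenched critical curve.

\subsection{Main theorems}\label{s:thms}

For $\kappa>0$, let
\[
h^{(\kappa)}(\beta)=\frac1{2\kappa\beta}\log\E\big[e^{-2\kappa\beta\omega_1}\big]
\]
be the bias at which $\E[e^{\kappa\eta_1}]=1$. It is continuous and strictly increasing in $\kappa$, and tends to $0$ as $\kappa\downarrow0$. The \emph{Monthus curve} is $\hM=h^{(2/3)}$. For $\omega_1=\pm1$ it equals $\frac3{4\beta}\log\cosh\frac{4\beta}3$.

\begin{theorem}\label{t:1}{\rm\bf[Cascade of critical curves]}\\
For every $\beta>0$,
\[
h_k(\beta)>\hM(\beta)\quad\text{for all }k\in\N,\qquad\lim_{k\to\infty}h_k(\beta)=\hM(\beta).
\]
In particular, the $h_k(\beta)$ take infinitely many values, and infinitely many Lyapunov exponents are positive if and only if $h\le\hM(\beta)$.
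\end{theorem}

\begin{theorem}\label{t:2}{\rm\bf[Decay of the spectrum]}\\
Let $\beta>0$ and $0<h<\hM(\beta)$, and define $\kappa\in(0,\frac23)$ by $h=h^{(\kappa)}(\beta)$. Then
\[
\lim_{k\to\infty}\frac1k\log\log\frac1{\gamma_k(\beta,h)}=\log\rho_\kappa,\qquad\rho_\kappa=\frac{2+\kappa}{2-3\kappa}.
\]
\end{theorem}

\subsection{Discussion}\label{s:disc}

{\bf 0.} Both theorems can be read off from the following heuristic. A stretch on which $X$ rises by $y$ has relative entropy $\kappa y$, so it is found at distance $L=e^{\kappa y}$ and offers a factor $L^{1/\kappa}$. An excursion of length $L$ costs $L^{-3/2}$, and the two balance at $\kappa=\frac23$. A single chain does better, because it can also exploit short fluctuations of $X$. A chain on top of a tall stack cannot, since it reaches the lower solvent only when the whole stack does.

Now let $\kappa<\frac23$ and $\xi_j=1/\gamma_j$. Chain $j$ behaves like a free walk on time scales below $\xi_j$, and like part of the wall on larger scales. Each free walk underneath a chain raises its reunion exponent by $2$ (Fisher~\cite{Fi}). The balance for chain $k$ therefore reads
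\[
\xi_k^{1/\kappa}\approx\xi_k^{3/2}\prod_{j<k}\xi_j^2 ,
\]
which is solved by $\log\xi_k\propto\rho_\kappa^k$. The proofs follow this picture directly and do not quote the large deviation principle.

\medskip\noindent
{\bf 1.} For one chain it is known that $\hM<h_1<h^{(1)}$, see \cite{To,BGLT,BdHO}. The case $k=1$ of the strict inequality in Theorem~\ref{t:1} is thus due to \cite{BdHO}, with a different proof. We know of no earlier result on $\gamma_k$ for $k\ge2$. Stacks have been studied at an attractive wall~\cite{Kr}, where only the lowest chain can touch the wall, and in bulk disorder~\cite{Ka,MSK}. The rate in Theorem~\ref{t:2} depends on $\beta$, $h$ and the monomer law only through $\kappa$. Doubly exponential towers of bound states are known in few-body quantum mechanics as the super Efimov effect~\cite{NMS}.

\medskip\noindent
{\bf 2.} Several tools are borrowed. Rare stretches come from \cite{Mo,BG}, fractional moments of renewal decompositions from \cite{To,DGLT}, and monotone resampling from the theory of line ensembles~\cite{CH}. Section~\ref{s:crit} merges stretches over many length scales, in the spirit of the renormalisation picture of Derrida and Retaux~\cite{DR}.

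\medskip\noindent
{\bf 3.} We do not determine the weak-coupling slope of $h_1$, the constant discussed in \cite{BdH}, which simulations place near $0.83$~\cite{CGG}. Theorem~\ref{t:1} identifies $\frac23$ as the slope of $\lim_kh_k$. Our estimates are not uniform as $\beta\downarrow0$, so they do not cover the Brownian copolymer. We also leave open whether $h_{k+1}<h_k$ for every $k$, and how fast $h_k$ converges.

\section{Proof of Theorems~\ref{t:1}--\ref{t:2}}\label{s:red}

Throughout, $\beta$ is fixed, and $c,C$ are positive constants that may change from line to line. Except in Section~\ref{s:crit}, they do not depend on $k$. Endpoints of time intervals are even, and we omit rounding where it is immaterial. We write $Z_k(s,t;E)$ for the partition sum restricted to an event $E$. The \emph{wall measure} $P_k^{s,t}(\,\cdot\mid S^1\ge0)$ does not depend on $\eta$. Its partition sum is denoted by $D_k(t-s)$.

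\subsection{Preparation: monotonicity and surgery}

A \emph{barrier measure} is the law proportional to $w$ on a finite non-empty set of $k$-stacks of the form $\{S\colon f^i_u\le S^i_u\le g^i_u\ \forall\,i,u\}$. Boundary conditions count as barriers.

\begin{lemma}\label{l:mono}
A barrier measure increases stochastically when $f$ and $g$ are increased, or when $\eta$ is decreased.
\end{lemma}

\begin{proof}
Stacks are closed under $\wedge$ and $\vee$. Two paths cannot cross without meeting, so $S\wedge S'$ and $S\vee S'$ together use the same edges as $S$ and $S'$. Hence $w(S\wedge S')w(S\vee S')=w(S)w(S')$. The first claim follows from the four functions theorem~\cite{AD}. The second follows from the FKG inequality, because $\Delta_u$ is decreasing.
\end{proof}

Conditioning a barrier measure on some chains, or on the positions at some times, gives barrier measures again, and these are independent on the resulting time intervals. In particular, deleting top chains raises the others, and deleting bottom chains lowers the others. We refer to these facts as \emph{monotonicity}.

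\begin{lemma}\label{l:surg}
Let $k\ge1$ and $n=t-s\ge2$. The following hold in every environment with $|\eta_u|\le C$, where $Z_k$, $R_k$ and $X$ refer to $[s,t]$.
\begin{itemize}
\item[\rm(a)] $R_k\ge n^{-2k}$ and $R_{k+1}\le n^2R_k$.
\item[\rm(b)] $-\partial_h\log R_k\ge2\beta\sum_uP_k^{s,t}(\Delta_u(S^k)=1)$.
\item[\rm(c)] $Z_k(s,t;S^1\le0)\le n^{2k-2}e^XZ_{k-1}$. Moreover, for $[s,t]\subset[a,a']$,
\begin{align*}
P_k^{a,a'}([s,t]\text{ is a negative excursion of }S^1)&\le n^{2k}e^X/R_k\le n^{4k}e^X,\\
P_k^{a,a'}([s,t]\text{ is an excursion of $S^k$ above }2k-2)&\le1/R_k .
\end{align*}
\item[\rm(d)] If $R_k^-$ denotes $R_k$ in the environment $-\eta$, then $|\log R_k-X-\log R_k^-|\le Ck^2\log n$. In particular, $R_k\ge n^{-Ck^2}e^X$.
\item[\rm(e)] $P_k^{s,t}(S_u=\e_k)\ge n^{-Ck^2}$ for even $u\in[s,t]$. If $[s,t]$ is cut into $q$ intervals $I_1,\dots,I_q$ of length at most $b$, then
\begin{equation}\label{e:add}
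\log R_k\ge\sum_{i=1}^q\big[\log R_k(I_i)-C_0k^2\log b\big].
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We use two maps. \emph{Lowering} replaces a path from $x+2$ to $x+2$, with $x\ge0$, by its minimum with the highest path from $x$ to $x$. It preserves the weight. It flips two steps, so it is at most $n^2$-to-one.

\emph{Raising} acts on stacks with fixed endpoints $\mathbf x,\mathbf y$ between $\bar\e_k=(2-2k,\dots,0)$ and $\e_k$. It replaces each chain by its maximum with the corresponding chain of the lowest stack from $\e_k$ to $\e_k$. It flips at most $2k$ steps of each chain, and changes $\Delta_u$ only within distance $2k$ of $s$ and $t$. Hence
\begin{equation}\label{e:raise}
\sum_{S\colon S_s=\mathbf x,\,S_t=\mathbf y}w(S)\le n^{Ck^2}Z_k .
\end{equation}

(a) We have $R_k=\sum_\phi w(\phi)P_{k-1}^{s,t}(S^{k-1}<\phi)$, where $\phi$ runs from $2k-2$ to $2k-2$. Comparison with the wall measure and \eqref{e:W1} give $R_k\ge D_k(n)/D_{k-1}(n)\ge n^{-2k}$. For the second bound, delete the bottom chain in the formula for $R_{k+1}$ and lower $\phi$.

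(b) The derivative $-\partial_h\log Z_k$ is $2\beta$ times the mean number of negative edges. The lowest $k-1$ chains under $P_k^{s,t}$ lie stochastically below $P_{k-1}^{s,t}$.

(c) Non-positive bottom chains have total weight at most $e^X$. Lowering the other chains gives the first claim. At the ends of a negative excursion of $S^1$ the stack is $\ge\e_k$, so by monotonicity the first probability is at most $P_k^{s,t}(S^1\le0)$. Similarly, the second is at most $P_k^{s,t}(S^k\ge2k-2)\le Z_{k-1}/Z_k$.

(d) By reflection, the left side of \eqref{e:raise} with $\mathbf x=\mathbf y=\bar\e_k$ is $e^{kX}$ times $Z_k$ in the environment $-\eta$. Exchanging $\eta$ and $-\eta$ gives the reverse bound.

(e) Comparison with the wall measure gives $P_k^{s,t}(S_u\le\e_k)\ge D_k(u-s)D_k(t-u)\ge n^{-Ck^2}$. Given this event, comparison with the reflected wall measure shows that $S_u\ge\bar\e_k$ with probability at least $n^{-Ck^2}$. There are at most $4^k$ such values of $S_u$. Apply \eqref{e:raise} on $[s,u]$ and $[u,t]$ to get the first claim. Applying that claim repeatedly, halving the number of intervals each time, gives $Z_{k-1}\le b^{C_0k^2q}\prod_iZ_{k-1}(I_i)$. Finally, $Z_k\ge\prod_iZ_k(I_i)$.
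\end{proof}

If $h>0$, then $\E[e^{p\eta_1}]<1$ for some $p\in(0,1]$. Part (c) and $1\wedge x\le x^p$ therefore give, for $l\ge Ck\log(2k)$,
\begin{equation}\label{e:long}
\E\big[P_k^{0,L}(S^1\text{ has a negative excursion longer than }l)\big]\le Le^{-cl}.
\end{equation}

\subsection{Four propositions}

\begin{proposition}\label{p:A}
If $h>\hM$, then $\gamma_k=0$ for $k$ large.
\end{proposition}

\begin{proposition}\label{p:B}
If $h=h^{(\kappa)}$ with $0<\kappa<\frac23$, and $1<\rho<\rho_\kappa$, then $\gamma_k\le\exp(-\rho^k)$ for $k$ large.
\end{proposition}

\begin{proposition}\label{p:C}
If $h=h^{(\kappa)}$ with $0<\kappa<\frac23$, and $\rho>\rho_\kappa$, then $\gamma_k\ge\exp(-C\rho^k)$ for all $k$.
\end{proposition}

\begin{proposition}\label{p:D}
If $h=\hM$, then $\gamma_k>0$ for all $k$.
\end{proposition}

Theorem~\ref{t:1} follows from Propositions~\ref{p:A} and \ref{p:D}, because $\gamma_k$ is continuous and non-increasing in $h$. Theorem~\ref{t:2} follows from Propositions~\ref{p:B} and \ref{p:C}.

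\section{Proof of Propositions~\ref{p:A}--\ref{p:B}}\label{s:upper}

Fix $h>0$, $p\in(0,1]$ with $\E[e^{p\eta_1}]<1$, and $\delta\in[0,1]$. In this section $k$ is large.

\subsection{A renewal inequality}

A \emph{window} of a $(k+1)$-stack is a negative excursion $[s,t]$ of its bottom chain during which its top chain visits $0$. At $s$ and $t$ the top chain has height at least $2k$, and outside the windows it is positive. If the windows are $[s_i,t_i]$, $1\le i\le r$, put
\[
\Theta_{k+1}=\sum_{i\le r}\frac{t_i-s_i}{\log^5k}+\delta\sum_{i<r}\log(s_{i+1}-t_i+1),
\qquad
\widetilde R_{k+1}(0,N)=\frac1{Z_k(0,N)}\sum_Sw(S)\,e^{\Theta_{k+1}(S)},
\]
where $S$ runs over the stacks in $Z_{k+1}(0,N)$. Thus $\widetilde R_{k+1}\ge R_{k+1}$. The tilt will be used only in Lemma~\ref{l:longgap}. For $\xi\in[1,\infty]$, we say that $\mathrm H_j(\xi)$ holds if
\[
\E\big[\widetilde R_j(0,N)^p\big]\le2Ne^{N/\xi}\qquad\text{for all even }N\ge2 .
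\]
By Jensen's inequality, $\mathrm H_j(\xi)$ implies $\gamma_j\le1/(p\xi)$.

We attach weights to windows and to the gaps between them. With $n=t-s$, let
\begin{align*}
W(s,s',t',t)&=\sum_{\phi\colon(s',0)\to(t',0)}w(\phi)\,P_k^{s,t}\big(S^1\le0\text{ on }[s,t],\ S^k<\phi\text{ on }[s',t']\big),\\
V(s,t)&=\exp\Big[\frac n{\log^5k}+2\sqrt n-\frac{2k^2}n\Big]\sum_{s+2k\le s'\le t'\le t-2k}W(s,s',t',t),\\
K_{s,t}(x,y)&=\sum_{\phi\colon(s,x)\to(t,y),\ \phi\ge0}2^{-n}P_k^{s,t}(S^k<\phi),\\
G(s,t)&=\sup_{x,y\ge0}e^{-\sqrt x-\sqrt y}\,K_{s,t}(x,y).
\end{align*}
By \eqref{e:W0},
\begin{equation}\label{e:Gtriv}
G(0,L)\le C(L+1)^{-3/2}.
\end{equation}
Put
\[
A=\sum_n\E[V(0,n)^p],\qquad B(\xi)=\sum_{L\ge0}e^{-L/\xi}(L+1)^{\delta p}\,\big(\E[G(0,L)]\big)^p .
\]

\begin{lemma}\label{l:renew}
If $A\le\frac12$ and $AB(\xi)\le\frac12$, then $\mathrm H_{k+1}(\xi)$ holds.
\end{lemma}

\begin{proof}
Fix the list of windows and the top chain $\phi$. Let $s_i'$ and $t_i'$ be the first and last zero of $\phi$ in $[s_i,t_i]$. Summing over the other $k$ chains and dividing by $Z_k(0,N)$ gives a probability under $P_k^{0,N}$. Condition on the positions at all times $s_i,t_i$. These are $\ge\e_k$, and the events in the definitions of $W$ and $K$ are decreasing. By monotonicity we may replace all these positions by $\e_k$.

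Now sum over $\phi$. The piece on $[s_i,s_i']$ descends by at least $2k$, which by Hoeffding's inequality contributes at most $e^{-2k^2/(t_i-s_i)}$. The pieces on $[t_i',t_i]$, $[0,s_1]$ and $[t_r,N]$ contribute at most $1$. Also $\phi_{s_i},\phi_{t_i}\le t_i-s_i$. Hence
\[
\widetilde R_{k+1}(0,N)\le1+\sum_{r\ge1}\ \sum_{0\le s_1<t_1\le\dots\le s_r<t_r\le N}\ \prod_{i\le r}V(s_i,t_i)\prod_{i<r}(s_{i+1}-t_i+1)^\delta G(t_i,s_{i+1}).
\]
The factors are independent. Using $(\sum a_i)^p\le\sum a_i^p$ and Jensen's inequality, we find that the $p$-th moment is at most $1+Ne^{N/\xi}\sum_{r\ge1}A^rB(\xi)^{r-1}$.
\end{proof}

\subsection{Windows, and the proof of Proposition~\ref{p:A}}

\begin{lemma}\label{l:window}
$A\le\exp(-k^{0.9})$ for $k$ large.
\end{lemma}

\begin{proof}
\step1 Let $0\le j\le k$, and let $E$ be either the sure event or $\{S^1\le0\text{ on }[s,t]\}$. We claim that
\begin{equation}\label{e:ext}
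\sum_{\phi\colon(s',0)\to(t',0)}w(\phi)\,Z_j\big(s,t;E,\ S^j<\phi\text{ on }[s',t']\big)\le n^{6j+4}Z_{j+1}(s,t;E).
\end{equation}
To see this, we extend $\phi$ to $[s,t]$. Condition on $S$ on $[s',t']$. Since $S_{s'}\le\e_j$, the stack on $[s,s']$ lies stochastically below the wall measure. By \eqref{e:W1}, the non-negative paths $\psi$ on $[s,s']$ from $2j$ to $2j$ that stay above $S^j$ have mean total weight at least $n^{-2j-2}$. Replace $\psi_u$ by $\psi_u\wedge(s'-u)$. The new path runs from $2j$ to $0$, has the same weight, and stays above $S^j$ because $S^j_{s'}<0$. This map flips $j$ steps, so it is at most $n^j$-to-one. The same argument on $[t',t]$ completes the proof of \eqref{e:ext}.

\step2 Let $n>k\log^2k$. By \eqref{e:ext} with $j=k$ and Lemma~\ref{l:surg}(c), we have $W\le n^{8k+4}e^{X(s,t)}$. Hence $\E[V(0,n)^p]\le e^{-cn}$.

\step3 Let $4k\le n\le k\log^2k$ (for smaller $n$, $V=0$). Delete the lowest $k-j$ chains in the definition of $W$. Monotonicity and \eqref{e:ext} give $W\le n^{6j+4}R_{j+1}(s,t)$ for all $j\le k$. The geometric mean over $0\le j<J$ telescopes:
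\[
W\le n^{3J+1}Z_J(s,t)^{1/J},\qquad J=\lceil n^{2/3}\rceil\le k.
\]
The number $\nu_u=\sum_i\Delta_u(S^i)$ satisfies $|\nu_{u+1}-\nu_u|\le1$, because at most one chain is at $0$ at time $u$. Cut $[s,t]$ into blocks $I$ of length $b=n^{1/3}$. Then
\[
\sum_u\eta_u\nu_u\le J\sum_IX(I)_++Cbn ,
\]
so the right side bounds $\log Z_J(s,t)$. Since $\E[e^{pX(I)_+}]\le2$, we get $\E[W^p]\le\exp(Cn^{2/3}\log n)$. As $2k^2/n\ge2k/\log^2k$ and $n/\log^5k\le k/\log^3k$, it follows that $\E[V(0,n)^p]\le\exp(-pk/\log^2k)$. Sum over $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:A}]
Since $h>\hM$, we can take $p>\frac23$. Take $\delta=0$. Then $B(\infty)\le C$ by \eqref{e:Gtriv}. By Lemmas~\ref{l:renew}--\ref{l:window}, $\mathrm H_{k+1}(\infty)$ holds for $k$ large.
\end{proof}

\subsection{Gaps}

For $p<\frac23$ we must improve \eqref{e:Gtriv}. The gain comes from chains that seldom touch the interface. Let $1\le m\le k$ and $2\le a<a'$. Write $\mathcal G(m,r)$ for the event that the times in $[a,a']$ at which $S^{k-m+1}\le0$ can be covered by $r$ intervals of length $a$.

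\begin{lemma}\label{l:squeeze}
Let $[a,a']\subset[s,t]$, $\Lambda\ge2$ and $x\ge0$. Then
\[
\sum_\phi2^{-(a'-a)}P_k^{s,t}\big(\mathcal G(m,r),\ S^k<\phi\text{ on }[a,a']\big)\le\Lambda^{Cm(r+1)}(a/a')^{m+1/2},
\]
where $\phi$ runs over the paths on $[a,a']$ with $\phi_a=x$ and $0\le\phi_u\le\Lambda\sqrt u$.
\end{lemma}

\begin{proof}
Condition on the set of times at which $S^{k-m+1}\le0$. On $\mathcal G(m,r)$, its complement in $[a,a']$ contains at most $r+1$ disjoint intervals $[u_l,v_l]$ with $v_l\ge2u_l$ and $\prod_l(u_l/v_l)\le C^{r+1}a/a'$. Condition also on the lowest $k-m$ chains, and on all chains outside the interiors of these intervals. On each interval the top $m$ chains then dominate an independent wall measure. By \eqref{e:W4}, summed over endpoints $y\le\Lambda\sqrt{v_l}$, the $l$-th interval contributes at most $\Lambda^{Cm}(u_l/v_l)^{m+1/2}$.
\end{proof}

\begin{lemma}\label{l:midgap}
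If $k^{0.7}\le\log L\le k^{1.05}$ and $k$ is large, then $\E[G(0,L)]\le\exp(-ck^{1.1})$.
\end{lemma}

\begin{proof}
It suffices to bound $\E[K_{0,L}(x,y)]$ for $x,y\le k^3$. Take
\[
m=k^{0.5},\quad r=k^{0.4},\quad a=k^3,\quad a'=\exp(k^{0.6}),\quad\Lambda=k^4 .
\]
Paths that exceed $\Lambda\sqrt u$ on $[a,a']$ are negligible, and the bound in Lemma~\ref{l:squeeze} is at most $\exp(-ck^{1.1})$. It remains to bound $\E[P_k^{0,L}(\mathcal G(m,r)^c)]$.

Cut time into blocks $I$ of length $b=k^{0.7}$, and call $I$ bad if $X(I)>0$. The probability that $[0,2a']$ contains more than $r$ bad blocks is at most $(2a'e^{-cb})^r\le\exp(-ck^{1.1})$. By \eqref{e:long}, we may also assume that no negative excursion of $S^1$ is longer than $k^{1.1}$. If $\mathcal G(m,r)$ fails, then $S^{k-m+1}\le0$ at some time in a negative excursion $[s,t]\subset[0,2a']$ of $S^1$ that meets no bad block. For given $[s,t]$, monotonicity bounds the probability of this by
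\[
P_k^{s,t}\big(\min S^{k-m+1}\le0\big).
\]
Replace $\eta$ by its average on each block inside $[s,t]$, and by $0$ on the two partial blocks. Since $|\nu_{u+1}-\nu_u|\le1$, this changes all log-weights by at most $Cbk^{1.1}=Ck^{1.8}$. The new environment is non-positive, so by monotonicity we may replace it by $0$. By \eqref{e:F}, the probability is at most $\exp(-ck^{1.9})$. Sum over $[s,t]$.
\end{proof}

\begin{lemma}\label{l:longgap}
Fix $m\in\N$ and $\delta>0$. The following holds for $k\ge k_0(m,\delta)$. If $\mathrm H_j(\xi_j)$ holds for $k-m<j\le k$, with $\xi_j$ non-decreasing in $j$, and $\log L\ge k^{1.05}$, then
\[
\E[G(0,L)]\le L^{-3/2+\delta}\prod_{j=k-m+1}^k(\xi_j\wedge L)^{-2}.
\]
\end{lemma}

\begin{proof}
Constants may depend on $m$ and $\delta$, and $o(1)$ refers to $k\to\infty$.

\step1 For a $k$-stack, let $\Theta_i$ be computed from its lowest $i$ chains. We claim that, for $k-m<j\le k$ and $2\le n\le\xi_j$,
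\begin{equation}\label{e:theta}
\E\big[P_k^{0,n}(\Theta_j>k^{1.01}\log n)\big]\le n^{-k}.
\end{equation}
Put $x_i=(\log k)^{6(k+1-i)}k\log n$ for $j\le i\le k$, and $x_{k+1}=\Theta_{k+1}=0$. If $\Theta_{i+1}\le x_{i+1}$, then each chain above the $i$-th has at most $x_{i+1}\log^5k$ negative edges. Moreover, $Z_k\ge n^{-2km}Z_{i-1}$ by Lemma~\ref{l:surg}(a). Hence
\[
P_k^{0,n}(\Theta_i>x_i,\ \Theta_{i+1}\le x_{i+1})\le e^{Cx_{i+1}\log^5k-x_i}\,n^{2km}\,\widetilde R_i(0,n)\le e^{-x_i/2}\widetilde R_i(0,n).
\]
By $\mathrm H_i(\xi_i)$ and $1\wedge x\le x^p$, the left side has mean at most $2en\,e^{-px_i/2}$. Sum over $j\le i\le k$ to get \eqref{e:theta}.

\step2 It suffices to bound $\E[K_{0,L}(x,y)]$ for $x,y\le\log^3L$. Put $\Lambda=\log^4L$. Up to an error $\exp(-c\log^2L)$, we may assume that $\phi_u\le\Lambda\sqrt{u\wedge(L-u)}$ for $0<u<L$ and, by \eqref{e:long}, that no negative excursion of $S^1$ is longer than $\log^2L$.

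Let $\varepsilon=\delta/(2m+2)$. Let $a_j$ be the largest power of $2$ not exceeding $L^\varepsilon\vee\frac14(\xi_j\wedge L)$ for $k-m<j\le k$, and not exceeding $L^\varepsilon$ for $j=k-m$. There are even times $n_j\in[a_j,a_j+\log^2L]$ with $S_{n_j}\ge\e_k$, chosen equal for equal $a_j$. There are similar times counted backwards from $L$. Sum over the $L^{o(1)}$ choices of these times. By monotonicity we may replace the positions at these times by $\e_k$. The resulting intervals carry independent environments.

Consider $[n_{j-1},n_j]$ with $a_{j-1}<a_j$. Its length lies between $\frac14L^\varepsilon$ and $\xi_j$. By \eqref{e:theta}, its stack satisfies $\Theta_j\le k^{1.01}\log L$, except with a mean probability that is smaller than any fixed power of $1/L$. In that case the windows of the lowest $j$ chains have total length $L^{o(1)}$, and at most $Ck^{1.01}$ of the gaps between them exceed $L^{\varepsilon/2}$. So $\mathcal G(k-j+1,Ck^{1.01})$ holds on this interval. By Lemma~\ref{l:squeeze}, its mean contribution, maximised over the starting height of $\phi$, is at most
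\[
L^{o(1)}(a_{j-1}/a_j)^{k-j+3/2}.
\]
The product over $j$ is $L^{o(1)}a_{k-m}^{m+1/2}a_k^{-1/2}\prod_{j>k-m}a_j^{-1}$. The intervals near $L$ give the same factor, by time reversal. By \eqref{e:W0}, the middle piece of $\phi$ contributes at most $C\Lambda^2a_kL^{-3/2}$, uniformly in its endpoints. Multiply the three bounds.
\end{proof}

\subsection{Proof of Proposition~\ref{p:B}}

Take $p<\kappa$ and $\delta>0$, and put $\mu=2p/(1-\frac32p+3\delta)$. For $m>1/\mu$, let $\bar\rho>1$ solve $\mu\sum_{i=1}^m\bar\rho^{-i}=1$. As $m\to\infty$ we have $\bar\rho\to1+\mu$, and $1+\mu\to\rho_\kappa$ as $\delta\downarrow0$ and $p\uparrow\kappa$. So we can arrange that $\bar\rho>\rho$.

Let $k_1$ be large, and put $\ell_j=\bar\rho^{\,j-k_1}$ and $\xi_j=e^{\ell_j}$. We prove $\mathrm H_j(\xi_j)$ for all $j>k_1-m$, which implies the proposition. For $j\le k_1$ it follows from Lemmas~\ref{l:renew}--\ref{l:window}, since $B(e)\le C$.

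Suppose that it holds for $j\le k$, and consider $B(\xi_{k+1})$. By \eqref{e:Gtriv} and Lemma~\ref{l:midgap}, the terms with $\log L\le k^{1.05}$ sum to at most $C\exp(k^{0.7})$. By Lemma~\ref{l:longgap}, each remaining term is at most
\[
2e^{-L/\xi_{k+1}}L^{-1-\delta}e^{2pf(\log L)},\qquad f(\sigma)=\frac\sigma\mu-\sum_{j=k-m+1}^k(\ell_j\wedge\sigma).
\]
The function $f$ is convex, vanishes at $0$ and at $\ell_{k+1}$, and has slope at most $1/\mu$. Hence $f(\sigma)\le(\sigma-\ell_{k+1})_+/\mu$, and these terms sum to at most $C$. Lemmas~\ref{l:renew}--\ref{l:window} now give $\mathrm H_{k+1}(\xi_{k+1})$.\qed

\section{Proof of Proposition~\ref{p:C}}\label{s:lower}

The assumption $\rho>\rho_\kappa$ says that $\kappa(\frac32+\frac2{\rho-1})<1$. Choose $\kappa'>\kappa$ and $\varepsilon>0$ such that
\begin{equation}\label{e:choice}
\kappa'\lambda<1-2\varepsilon,\qquad\text{where }\lambda=\tfrac32+\tfrac2{\rho-1}+\varepsilon .
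\end{equation}
Put $\bar h_j=h+(h^{(\kappa')}-h)/(j+1)$ and $b_j=2\lceil\exp(a\rho^j)\rceil$, with $a$ large. We prove by induction on $j\ge1$ that
\begin{equation}\label{e:ind}
\Pr\big(\log R_j(0,b_j)\ge4(C_0+3)j^2\log b_j\big)\ge\tfrac12\qquad\text{at bias }\bar h_j .
\end{equation}
By Lemma~\ref{l:surg}(b), this persists at smaller bias. Call a block of length $b_j$ good if it satisfies the inequality in \eqref{e:ind}. Suppose that the grid $b_j\Z$ cuts $[s,t]$ into $q$ pieces, at least $q/4$ of which are good blocks. Then \eqref{e:add} and Lemma~\ref{l:surg}(a) give
\begin{equation}\label{e:good}
\log R_j(s,t)\ge q .
\end{equation}
By the law of large numbers, \eqref{e:ind} therefore implies $\gamma_j(\beta,h)\ge1/b_j$, which is the proposition.

Let $k\ge1$ and assume \eqref{e:ind} for all $j<k$. We work at bias $\bar h_{k-1}$ and write $L=b_k$ and $P=P_k^{0,L}$. The term $o(1)$ refers to $a\to\infty$, uniformly in $k$. Note that $k\le C\log\log L$, so $(\log L)^{Ck^3}=L^{o(1)}$.

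\step1 \emph{The environment.} Put $H_0=0$ and $H_j=2\lceil\sqrt{b_j}\log^3L\rceil$. With $\Pr$-probability $1-o(1)$ the following hold.
\begin{itemize}
\item[(i)] $[0,L]$ contains $L^\varepsilon$ disjoint intervals $I$ of length $n\asymp\log L$ with $X(I)\ge\lambda\log L$.
\item[(ii)] With $P$-probability at least $\frac12$, no negative excursion of $S^1$ is longer than $\log^2L$.
\item[(iii)] $P(\max S^j\ge H_j)\le\exp(-c\log^3L)$ for $1\le j\le k$.
\end{itemize}
Indeed, by Cram\'er's theorem there is an $n\asymp y$ with $\Pr(X(0,n)\ge y)\ge e^{-(\kappa'+o(1))y}$, so (i) follows from \eqref{e:choice}. Item (ii) follows from \eqref{e:long}. For (iii) we may replace $P$ by $P_j^{0,L}$, by monotonicity. With probability $1-o(1)$, \eqref{e:good} applies for all $j<k$ to all subintervals of $[0,L]$ longer than $b_j\log^3L$. For $j=k$ there are no such subintervals. By Lemma~\ref{l:surg}(c), excursions of $S^j$ above $2j-2$ of that length then have probability at most $L^2\exp(-\log^3L)$. At the ends of a shorter excursion the stack is $\le\e_j$. Its height is controlled by comparison with the wall measure and \eqref{e:W3}.

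Fix such an environment and an interval $I=[s,t]$ from (i). Let $P'=P(\,\cdot\mid S^1\ge0\text{ on }I)$, with partition sum $Z'$. By Lemma~\ref{l:surg}(e) and \eqref{e:W1}, the conditioning event has probability at least $L^{-Ck^2}$. Hence, by (iii),
\begin{equation}\label{e:heights}
P'(\max S^j<H_j\text{ for all }1\le j\le k)\ge\tfrac12 .
\end{equation}
This remains true when upper barriers are added to $P'$.

\step2 \emph{Pushing chains down.} Let $u\in\{s,t\}$, $1\le r\le j\le k$, $m=j-r+1$ and $x\ge H_{r-1}$. Let $Q$ be $P'$ with added upper barriers that include $S^j_u\le x$ and $S^i_u\le2i-2$ for $i<j$. We claim that
\begin{equation}\label{e:push}
Q\big(S^j_u\le2H_{r-1}+2m-2\big)\ge\frac12\Big(\frac{H_{r-1}+2}{2x+4}\Big)^{4m-1}.
\end{equation}
We may assume that $x>2H_{r-1}+2m-2$. Condition on the lowest $r-1$ chains, which by \eqref{e:heights} stay below $H_{r-1}$ with probability at least $\frac12$. Delete the chains above the $j$-th. The remaining $m$ chains lie stochastically below the wall measure on $[0,L]$ shifted up by $H_{r-1}$, conditioned at time $u$ to have its lowest $m-1$ chains at $\e_{m-1}+H_{r-1}$ and its top chain at most $x$. Now \eqref{e:push} follows from \eqref{e:W2}.

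Let $\mathcal P_j=\{S^j_s\le2j-2\}$, and let $\mathcal P_0$ be the sure event. Under $P'(\,\cdot\mid\mathcal P_{j-1})$ we have $S^j_s\le3H_j$ with probability at least $\frac12$. Apply \eqref{e:push} with $x=3H_r$ for $r=j,\dots,1$ in turn. This gives
\begin{equation}\label{e:pi}
P'(\mathcal P_j\mid\mathcal P_{j-1})\ge c^{k^2}H_j^{-3}\prod_{1\le r<j}H_r^{-4}\ge L^{-\lambda+\varepsilon-o(1)} .
\end{equation}
Applying \eqref{e:push} with $r=1$ to one chain after the other, we also get
\begin{equation}\label{e:near}
P'(\mathcal P_j\mid S^j_s\le n)\ge n^{-Ck^2},\qquad P'(S_t=\e_k\mid\mathcal P_k)\ge n^{-Ck^2}.
\end{equation}
For the second bound, note that $\mathcal P_k$ forces $S^k_t\le2k+n$.

\step3 \emph{The whole stack visits $I$.} Let $\mathcal O=\{S_s\ge\e_k,\ S_t\ge\e_k\}$. By (ii), there are $u\le s$ and $v\ge t$, within distance $\log^2L$ of $I$, with $P(S_u\ge\e_k,\ S_v\ge\e_k)\ge L^{-o(1)}$. Monotonicity and Lemma~\ref{l:surg}(e) on $[u,v]$ give $P(\mathcal O)\ge L^{-o(1)}$.

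Let $J$ be the number of chains with a negative edge in $I$, and let $j<k$. The event $\{J\le j\}$ is a lower barrier. So, given any positions $\ge\e_k$ at $s$ and $t$, the conditional probability of $\{J=0\}$ given $\{J\le j\}$ is at least
\[
P_k^{s,t}(J=0\mid J\le j)\ge D_k(n)/Z_j(I).
\]
Since $J=j\ge1$ implies $S^j_s\le n$, \eqref{e:near} and \eqref{e:W1} yield
\[
Z_k(0,L;\mathcal O,J=j)\le L^{o(1)}Z'\,P'(\mathcal P_j)\,Z_j(I).
\]
On the other hand, \eqref{e:pi}, \eqref{e:near} and Lemma~\ref{l:surg}(d) yield
\[
Z_k(0,L;\mathcal O)\ge Z'\,P'(S_s=S_t=\e_k)\,Z_k(I)\ge Z'\,P'(\mathcal P_j)\,Z_j(I)\big(L^{-\lambda+\varepsilon-o(1)}e^{X(I)}\big)^{k-j}.
\]
Thus $P(J=j\mid\mathcal O)\le L^{-\varepsilon+o(1)}$ for all $j<k$, and so $P(J=k)\ge L^{-o(1)}$.

\step4 \emph{Conclusion.} Summing over the intervals in (i), we see that the mean number of negative edges of $S^k$ is at least $L^{\varepsilon-o(1)}$. By monotonicity this persists at smaller bias. Integrate Lemma~\ref{l:surg}(b) over $[\bar h_k,\bar h_{k-1}]$ and use Lemma~\ref{l:surg}(a). At bias $\bar h_k$ we obtain
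\[
\log R_k(0,L)\ge-2k\log L+ck^{-2}L^{\varepsilon-o(1)} .
\]
For $a$ large this proves \eqref{e:ind} for $j=k$.\qed

\section{Proof of Proposition~\ref{p:D}}\label{s:crit}

On the Monthus curve, a single stretch of height $T$ fails to pay for the excursion that leads to it, but only by a power of $T$. We show that clusters of three stretches do pay.

Put $\theta=\frac23$. Call a bounded non-degenerate law of $\eta_1$ \emph{critical} if $\E[e^{\theta\eta_1}]=1$. Let $\hat\Pr$ be the i.i.d.\ law with marginal tilted by $e^{\theta\eta_1}$. Then $\E[\eta_1]<0<\hat\E[\eta_1]$, and the law of $-\eta_1$ under $\hat\Pr$ is again critical. We let $k\ge0$, assume that $\gamma_k>0$ for all critical laws (no assumption if $k=0$), and prove the same for $\gamma_{k+1}$. Constants may now depend on $k$ and on the law.

\step1 \emph{Blocks.} For $k\ge1$, let $\Gamma(s,t)=\log R_k(s,t)-X(s,t)_+$. This grows at a positive linear rate under $\Pr$, and by Lemma~\ref{l:surg}(d) also under $\hat\Pr$. Cut time into blocks of length $b$, give each block the value $\zeta=\Gamma-C_0k^2\log b$, and choose $b$ such that $\E[\zeta]\ge3$ and $\hat\E[\zeta]\ge3$. For $k=0$, take $b=2$ and $\zeta=3$.

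From now on $I$ denotes a union of consecutive blocks, $|I|$ their number, and $\zeta(I)$ the sum of their values. Distances $d(\cdot,\cdot)$ are measured in blocks. By \eqref{e:add}, $\Gamma(s,t)\ge\zeta(I)-C$, where $I$ consists of the blocks inside $[s,t]$. By Hoeffding's inequality, under both $\Pr$ and $\hat\Pr$,
\begin{equation}\label{e:hoef}
\text{the event }\{\zeta(I)<2|I|-x\}\text{ has probability at most }e^{-c(|I|+x)},\qquad x\ge0 .
\end{equation}

\step2 \emph{Adding a chain in a regular environment.} Let $\mathcal C=\{0=t_0<s_1<t_1<\dots<t_r<s_{r+1}=N\}$ consist of block endpoints, and suppose that
\begin{equation}\label{e:reg}
\zeta(I)\ge\tfrac12|I|-C_1\big(1+d(I,\mathcal C)\big)^{1/8}\qquad\text{for all }I\subset[0,N].
\end{equation}
We claim that there is a $c_1=c_1(C_1)>0$ such that, if the points of $\mathcal C$ are at least $1/c_1$ apart, then
\begin{equation}\label{e:insert}
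R_{k+1}(0,N)\ge c_1^{r+1}\prod_{i=1}^{r+1}(s_i-t_{i-1})^{-3/2}\prod_{i=1}^r(t_i-s_i)^{-3/2}e^{X(s_i,t_i)} .
\end{equation}

If $\max_i|S^i_u|\ge2k+x$, then $u$ lies in an excursion of length at least $x$ of one of the two kinds in Lemma~\ref{l:surg}(c). Summing over these excursions and using \eqref{e:reg}, we get, for $u\in[a,a']\subset[0,N]$,
\begin{equation}\label{e:tight}
P_k^{a,a'}\Big(\max_i|S^i_u|\ge x\Big)\le C\exp\big[-cx+C_1d(u,\mathcal C)^{1/8}\big].
\end{equation}
Let $u$ be an inner point of $\mathcal C$ and let $m$ be a large even constant. By \eqref{e:tight}, with probability at least $\frac12$ the stack lies in $[-m/2,m/2]$ at both times $u\pm m$. Given this, it equals $\e_k$ at both times $u\pm2$ with probability at least $c$. Treating the points of $\mathcal C$ from left to right, we obtain
\[
Z_k(0,N)\le C^r\prod Z_k(a,a').
\]
The product runs over the pieces $[a,a']$ that remain when all intervals $(u-2,u+2)$ are removed.

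On each piece, \eqref{e:tight} shows that with probability at least $\frac12$ we have $\max_i|S^i_u|\le C+d(u,\mathcal C)^{1/7}$ for all $u$. By \eqref{e:W0}, a non-negative bridge from $0$ to $0$ has height at most $2v^{1/7}$ at distance $v$ from its nearer end with probability $O(v^{3/7-3/2})$, which is summable in $v$. Consider the paths from $2k$ to $2k$ that go straight up for a large constant number of steps, follow such a bridge, and come straight down. Those that avoid the stack have total weight at least $c(a'-a)^{-3/2}$. In the same way, the paths from $-2$ to $-2$ that stay negative and below the stack have total weight at least $c(a'-a)^{-3/2}e^{X(a,a')}$.

Add a bottom chain on the pieces inside the intervals $[s_i,t_i]$, and a top chain on the other pieces. The resulting $(k+1)$-stacks end in $\e_{k+1}-2$ or in $\e_{k+1}$. They can be joined across each removed interval at constant cost. This proves \eqref{e:insert}.

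\step3 \emph{Stretches.} Measure time in blocks. Fix a large integer $a$ and let the integer $T$ tend to infinity. A \emph{slot} is an interval of $4aT$ blocks, say $[0,4aT]$. A \emph{stretch of height $y$} in it is an interval $[s,t]\subset[aT,3aT]$ with $X(s,t)\ge y$ and
\begin{equation}\label{e:slot}
\zeta(I)\ge2|I|-C_2\big(1+d(I,\{s,t\})\big)^{1/8}\qquad\text{for all }I\subset[0,4aT].
\end{equation}
We claim that, for $C_2$ large,
\begin{equation}\label{e:stretch}
\Pr(\text{the slot contains a stretch of height }y)\ge cTe^{-\theta y},\qquad T\le y\le2T .
\end{equation}

Say that one of $[0,s]$, $[s,t]$, $[t,4aT]$ is regular if \eqref{e:slot} holds with $C_2/3$ for all $I$ inside it. If all three are regular, then \eqref{e:slot} holds. For $s\in[aT,2aT]$, let $t$ be the first time with $X(s,t)\ge y$, and let $E_s$ be the intersection of the following events.
\begin{itemize}
\item[(1)] $X(u,s)<0$ for $0\le u<s$, $X(u,v)<T$ for $0\le u<v\le s$, and $[0,s]$ is regular.
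\item[(2)] $t\le s+aT$, $X(s,u)\ge0$ for $s\le u\le t$, and $[s,t]$ is regular.
\item[(3)] $[t,4aT]$ is regular.
\end{itemize}
The $E_s$ are disjoint. Indeed, if $E_s$ and $E_{s'}$ occur with $s<s'$, then $X(s,s')<0$, so $t<s'$, and this contradicts (1) for $s'$.

Since $X$ has negative drift under $\Pr$, \eqref{e:hoef} shows that (1) and (3) each cost only a constant factor. The probability of (2) is at least $ce^{-\theta y}$ times its probability under $\hat\Pr$. Under $\hat\Pr$ the drift is positive, so the first two conditions in (2) hold with probability at least $c$. Violations of regularity by intervals closer to $s$ than to $t$ are controlled by \eqref{e:hoef}. An interval $I\subset[s,t]$ of length $l$ at distance $v$ from $t$ starts at a time $u$ with $X(s,u)\in[y-C(l+v),y]$. The mean number of such times is at most $C(l+v)$. By the Markov property, the remaining violations have probability at most
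\[
\sum_{l,v}C(l+v)\exp\big[-cl-cC_2(1+v)^{1/8}\big],
\]
which is small for $C_2$ large. Thus $\Pr(E_s)\ge ce^{-\theta y}$, and \eqref{e:stretch} follows by summing over $s$.

\step4 \emph{Triples.} Cut time into slots. By \eqref{e:stretch} and independent thinning, we can mark the slots independently so that each receives the mark $y$ with probability exactly $c_2Te^{-\theta y}$, for every integer $y\in[T,2T]$, and is unmarked otherwise. A slot with mark $y$ contains a stretch of height $y$.

Let $M=\lfloor e^{T/10}\rfloor$ and collect the slots into groups of $3M$. A \emph{triple} consists of three marked slots $i$, $i+g_1$, $i+g_1+g_2$ of a group, with $1\le i,g_1,g_2\le M$, whose marks sum to $\lceil4T+\frac32\log(g_1g_2)\rceil$. This sum lies in $[4T,4.3T+1]$, so it can be realised in $\asymp T^2$ ways. The mean number of triples in a group is therefore of order
\[
M\,T^5e^{-4\theta T}\sum_{g_1,g_2\le M}\frac1{g_1g_2}\asymp M\,T^7e^{-4\theta T}.
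\]
Call a group \emph{successful} if it has exactly three marked slots and these form a triple. As $MTe^{-\theta T}\to0$, the probability $\pi$ of success is of the same order. Let $[0,N]$ consist of $\lceil T/\pi\rceil$ groups, so that $N\asymp T^{-5}e^{4\theta T}$. With probability $1-o(1)$, the number $q$ of successful groups lies in $[T/2,2T]$. Select their $3q$ marked slots, and let $\mathcal C$ consist of $0$, $N$ and the endpoints of the corresponding stretches.

We check \eqref{e:reg}. First consider intervals $I$ that overlap no selected slot. We claim that with probability at least $\frac34$ they all satisfy \eqref{e:slot} with $\mathcal C$ in place of $\{s,t\}$. Those whose nearest point of $\mathcal C$ is $0$ or $N$ are handled by \eqref{e:hoef}. For the others, take a union bound over all triples in $[0,N]$, whose mean number is $O(T)$. The environment outside the slots of a triple is independent of their marks, and stretches have distance at least $aT$ from the ends of their slots. So \eqref{e:hoef} bounds the failure probability by $CT\exp(-cT^{1/8})$.

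Now cut a general $I$ at the ends of the selected slots. Every non-empty inner part $I'$ has length at least $4aT$ and distance at most $3aT$ from $\mathcal C$, so $\zeta(I')\ge|I'|$ for $T$ large. Taking the two outer parts into account, we get
\[
\zeta(I)\ge|I|-2C_2\big(1+d(I,\mathcal C)+|I|\big)^{1/8}.
\]
This implies \eqref{e:reg} with $C_1$ independent of $T$.

\step5 \emph{Conclusion.} With probability at least $\frac12$, \eqref{e:insert} applies and $T/2\le q\le2T$. The three stretches and two inner gaps of a triple contribute at least
\[
c\,e^{4T}(g_1g_2)^{3/2}\cdot T^{-9/2}\cdot(T^2g_1g_2)^{-3/2}=c\,e^{4T}T^{-15/2}.
\]
The lengths of the $q+1$ outer gaps have product at most $N(N/q)^q$, and $(N/q)^{-3/2}\ge cT^9e^{-4T}$. Hence
\[
R_{k+1}(0,N)\ge cN^{-3/2}\big(cT^{3/2}\big)^q .
\]
In every environment $R_{k+1}(0,N)\ge N^{-C}$, and $\log N=O(T)$. Therefore $\E[\log R_{k+1}(0,N)]\ge cT\log T$ for $T$ large. This exceeds $C_0(k+1)^2\log N$. By \eqref{e:add}, applied with pieces of length $N$, we conclude that $\gamma_{k+1}>0$.\qed

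\appendix

\section{Basic facts about non-intersecting walks}\label{s:app}

In this appendix $\eta=0$. Krattenthaler, Guttmann and Viennot~\cite[Theorems 1 and 6]{KGV} show that the number of $m$-stacks of length $n$ from $\e_m$ to $(x_1,\dots,x_m)$ is
\begin{equation}\label{e:K1}
2^{-\binom m2}\prod_{i=1}^m\frac{(n+m-i)!}{(\frac{n+x_i}2)!\,(\frac{n-x_i}2+m-1)!}\prod_{i<j}(x_j-x_i),
\end{equation}
and that the number of non-negative ones is
\begin{equation}\label{e:K2}
2^{m-m^2}\prod_{i=1}^m\frac{(x_i+1)\,(n+2i-2)!}{(\frac{n+x_i}2+m)!\,(\frac{n-x_i}2+m-1)!}\prod_{i<j}(x_j-x_i)(x_i+x_j+2).
\end{equation}
Write $P_m^+$ for the wall measure on $[0,n]$, with $n\ge2$ even. Let $p^+_l(x,y)$ be the total weight of the non-negative paths of length $l$ from $x$ to $y$. The reflection principle gives $p_n^+(0,0)\asymp n^{-3/2}$ and
\begin{equation}\label{e:W0}
p_l^+(x,y)\le C(x+1)(y+1)(l+1)^{-3/2}.
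\end{equation}

\begin{lemma}
For integers $0\le z\le z'$ and even $u,x,y\ge0$, with $u\le n$,
\begin{gather}
D_{m+1}(n)/D_m(n)\ge n^{-2m-2},\qquad D_m(n)\ge n^{-m(m+1)},\label{e:W1}\\
P_m^+(\max S^m\ge2m+x)\le n^{m(m+1)}e^{-x^2/2n},\label{e:W3}\\
P_m^+\big(S^m_u\le2m-2+2z\ \big|\ S^m_u\le2m-2+2z',\ (S^i_u)_{i<m}=\e_{m-1}\big)\ge\Big(\frac{z+1}{2z'+2}\Big)^{4m-1},\label{e:W2}\\
\sum_{\phi\colon(0,x)\to(n,y)}2^{-n}P_m^+(S^m<\phi)\le Cn^{-1/2}\Big(\frac{2(x+1)^2}n\Big)^{m+1/2}.\label{e:W4}
\end{gather}
Here $m\ge0$ in \eqref{e:W1} and $m\ge1$ otherwise. Moreover, for $k$ large and $m\le k/8$,
\begin{equation}\label{e:F}
P_k^{0,n}\big(\min S^{k-m+1}\le0\big)\le n2^{mn}\exp\big[-ck^3/(n+k)\big].
\end{equation}
\end{lemma}

\begin{proof}
With $n=2l$, \eqref{e:K2} gives
\[
\frac{D_{m+1}(n)}{D_m(n)}=4^{-l}\binom{2l+2m}l\Big/\binom{l+2m+1}l\ge\frac1{2l}\,(l+1)^{-2m-1}.
\]
This proves \eqref{e:W1}. The maximal inequality for a free walk then gives \eqref{e:W3}.

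For \eqref{e:W2}, apply \eqref{e:K2} on $[0,u]$ and on $[u,n]$. Given the lower chains, $S^m_u=2m-2+2i$ has probability proportional to $v(i)q(i)$. Here $v$ is non-increasing, and $q$ is a product of $4m-2$ factors of the form $i+\alpha$ with $\alpha\ge\frac12$. The probability in question is thus at least
\[
\frac{\sum_{i\le z}q(i)}{\sum_{i\le z'}q(i)}\ge\frac{(z+1)\,q(\lceil z/2\rceil)}{2(z'+1)\,q(z')}\ge\Big(\frac{z+1}{2z'+2}\Big)^{4m-1}.
\]

For \eqref{e:W4} we may assume that $x,y\ge2m$. We have $p_n^+(x,y)=\langle U_x,U_y\rangle$ in $L^2([-1,1],\frac2\pi t^n\sqrt{1-t^2}\,dt)$, where $U_x(\cos\vartheta)=\sin((x+1)\vartheta)/\sin\vartheta$. By the Lindstr\"om--Gessel--Viennot lemma, the left side of \eqref{e:W4} is a ratio of Gram determinants. It equals $\langle\Pi U_x,\Pi U_y\rangle$, where $\Pi$ projects orthogonally off the span of $U_0,U_2,\dots,U_{2m-2}$. This span consists of the polynomials in $1-t^2$ of degree less than $m$. The multiple-angle formula gives
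\[
U_x=\sum_ic_i(1-t^2)^i,\qquad|c_i|\le\frac{(x+1)^{2i+1}}{(2i+1)!},
\]
and a beta integral gives $\|(1-t^2)^i\|^2\le(2i+1)!\,(2/n)^{2i+3/2}$. If $2(x+1)^2\le n$, then summing over $i\ge m$ yields
\[
\|\Pi U_x\|\le Cn^{-1/4}\big(2(x+1)^2/n\big)^{m+1/2}.
\]
Otherwise this bound follows from $\|U_x\|^2=p_n^+(x,x)\le n^{-1/2}$. Combine it with $\|\Pi U_y\|\le n^{-1/4}$.

For \eqref{e:F}, condition on the lowest $k-m+1$ chains. The other chains are uniform on at most $2^{mn}$ configurations, one of which consists of the translates of $S^{k-m+1}$ by $2,4,\dots,2m-2$. Hence
\[
P_k^{0,n}(S^{k-m+1}_u\le0)\le2^{mn}P_k^{0,n}(S^k_u\le2m).
\]
By \eqref{e:K1}, the law of $S_u$ is proportional to $\prod_iv(x_i)\prod_{i<j}(x_j-x_i)^2$, where $v(x+2)\ge(1+\frac k{3(n+k)})v(x)$ for $x\le k/2$. Translating a configuration with $x_k\le2m$ upwards by $2\lfloor k/8\rfloor$ therefore multiplies its probability by at least $\exp[ck^3/(n+k)]$. Translation is injective, so $P_k^{0,n}(S^k_u\le2m)\le\exp[-ck^3/(n+k)]$. Sum over $u$.
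\end{proof}

\end{document}
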